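\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\title[A short proof of the squarishness theorem]{Perfect matchings and groves: a short proof of the squarishness theorem of Byun and Ciucu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Byun and Ciucu found a class of plane graphs with one symmetry axis whose number of perfect matchings is a square or twice a square. The core of their proof is a bijection between the perfect matchings of two graphs $G^+$ and $G^-$, obtained from a recursively constructed family of non-intersecting paths. We give a short proof which needs no such construction. Both sets of perfect matchings encode the same objects: the spanning forests of a smaller graph in which every tree contains one of $n$ marked boundary vertices. For $G^+$ each tree is rooted at its last marked vertex, and for $G^-$ at its first. The symmetric graph has $2^ng^2$ perfect matchings, where $g$ is the number of these forests.
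\end{abstract}

\maketitle

\section{Introduction}

The perfect matchings of rectangular grid graphs were enumerated in 1961 by Kasteleyn \cite{Kas} and by Temperley and Fisher \cite{TF}. For a square of even side their number is \textit{squarish}, that is, of the form $a^2$ or $2a^2$ with $a$ an integer. Jockusch \cite{Joc} traced this to the invariance of the square under a quarter turn, and Ciucu \cite{Ciu} to its two perpendicular symmetry axes.

Byun and Ciucu \cite[Theorem 2.2]{BC} proved squarishness for a class of graphs $\overline{G}$ that need have only one symmetry axis. Ciucu's factorization theorem splits $\overline G$ into two graphs $G^+$ and $G^-$, in general not isomorphic, and the difficulty is to show that these have equally many perfect matchings. This is done in \cite[Section 3]{BC} by attaching to each perfect matching a family of alternating paths. The paths are built in nested generations, which run by turns on a plane graph and on its dual. One has to control where each path ends, show that it meets neither itself nor the others, and see that the reverse construction finds the same family. Temperley's bijection then turns the result into a statement about spanning trees. We know of no other proof in the literature.

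In this paper we begin with the spanning trees, and observe that after the edges along one boundary path are erased, the two families of trees become the \textit{same} family of forests. The erased edges can be restored in only one way, because two paths with interlaced ends on the unbounded face must meet. This argument takes two paragraphs and replaces the whole construction of paths. It gives all three theorems of \cite[Section 2]{BC}, with the same bijections, and it also gives a meaning, symmetric in $G^+$ and $G^-$, to the number being squared.

The forests that appear are the \textit{groves} of Kenyon and Wilson \cite{KW}; the name goes back to Carroll and Speyer \cite{CS}. Passing between groves and matchings is not new. Lam \cite{Lam}, building on Kenyon, Propp and Wilson \cite{KPW}, expressed matching counts of a closely related graph as sums over the groves with suitable boundary partitions. A change of roots in a spanning forest is used by Byun and Ciucu themselves \cite[Remark 3]{BC}, for a different matching identity. The point made here is that for $G^+$ and for $G^-$ \textit{every} grove occurs, and occurs exactly once.

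Section 2 contains the statements and the deduction of squarishness, Section 3 the new argument, and Section 4 its translation to perfect matchings. Like \cite{BC}, we use two classical tools, a case of the factorization theorem and Temperley's bijection. We include short proofs of both, so that only textbook facts about plane graphs are assumed.

\section{The squarishness theorem and groves}

We work in the setting of \cite[Section 2]{BC}. Let $G_0$ be a finite plane graph with a path $v_1v_2\cdots v_{2n-1}$ running along its unbounded face, such that $v_2,v_4,\dotsc,v_{2n-2}$ have degree two. Inside the unbounded face, prolong this path to $B=v_0v_1\cdots v_{2n}$ by two new leaves, and call the resulting graph $G$. Write $m_j$ for the edge $v_{j-1}v_j$. We may assume that $G$ is connected.\footnote{Otherwise all the sets counted below are empty. Indeed, $G$ has no spanning tree, there is no grove because some component of $G$ misses $B$, and by Euler's formula each of the bipartite graphs $G^+$, $G^-$, $\overline G$ has vertex classes of unequal sizes.}

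The \textit{dual refinement} $H_G$ is the plane bipartite graph whose vertices are the vertices, the edges and the bounded faces of $G$, each edge of $G$ being joined to its two endpoints and to the bounded faces it borders. Set
\[
H=H_G\setminus\{v_0,v_2,\dotsc,v_{2n}\},
\]
\[
G^+=H\setminus\{m_1,m_3,\dotsc,m_{2n-1}\},\qquad
G^-=H\setminus\{m_2,m_4,\dotsc,m_{2n}\}.
\]

We need one further graph, $K=G\setminus\{v_0,v_2,\dotsc,v_{2n}\}$. By the assumption on degrees, its edges are exactly the edges of $G$ that are not on $B$. Call $v_1,v_3,\dotsc,v_{2n-1}$ the \textit{nodes}, and order them by their indices. A \textit{grove} is a spanning forest of $K$ in which every tree contains at least one node (a tree may be a single vertex). Let $\cF$ be the set of groves.

For a perfect matching $\mu$ of $G^+$ or $G^-$, let $F(\mu)$ be the spanning subgraph of $K$ formed by those edges of $K$ that $\mu$ pairs with a vertex, rather than with a face.

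\begin{thm}\label{match}
The map $\mu\mapsto F(\mu)$ is a bijection from\/\footnote{We write $\cM(X)$ for the set of perfect matchings of a graph $X$, and $\M(X)$ for its size.} $\cM(G^+)$ to $\cF$, and also from $\cM(G^-)$ to $\cF$. Pairing the matchings that have the same grove is therefore a bijection between $\cM(G^+)$ and $\cM(G^-)$, and $\M(G^+)=\M(G^-)=|\cF|$.
\end{thm}

Now draw $H$ with $m_1,\dotsc,m_{2n}$ in this order on a horizontal line $\ell$, and everything else strictly above $\ell$. Let $\overline G$ be the union of $H$ and its mirror image in $\ell$.

\begin{thm}\label{square}
We have $\M(\overline G)=2^n|\cF|^2$. In particular, $\M(\overline G)$ is squarish.
\end{thm}

\begin{proof}
By Theorem \ref{match} it is enough to show that $\M(\overline G)=2^n\M(G^+)\M(G^-)$. This is a case of the factorization theorem of \cite{Ciu}, and we use the switching argument of that paper.

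Fold $\overline G$ along $\ell$, coloring the upper edges red and the lower edges blue. The perfect matchings of $\overline G$ become the pairs consisting of a red and a blue matching of $H$, such that each $m_j$ is covered by exactly one of them and every other vertex by both. The union of such a pair consists of doubled edges, cycles, and $n$ disjoint paths that join the $m_j$'s in pairs. If a path joins $m_i$ to $m_j$, then by planarity the $m_k$'s between them are joined among themselves, so one of $i,j$ is even and the other is odd. The path has even length, since its ends are in the same class of the bipartite graph $H$, so its two end edges have different colors.

Interchanging the colors along any subset of the $n$ paths divides the pairs into classes of size $2^n$. By the above, each class has exactly one member in which $m_2,m_4,\dotsc,m_{2n}$ are covered in red and $m_1,m_3,\dotsc,m_{2n-1}$ in blue. These members form the set $\cM(G^+)\times\cM(G^-)$.
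\end{proof}

{\it Remark $1$.} Let $G$ be the part of the grid $\Z^2$ given by $x,y\geq0$ and $x+y\leq n$, with $B$ the staircase from $(0,n)$ to $(n,0)$. Then $\overline G$ is the $2n\times 2n$ grid graph, and $K$ is the triangle $x+y\le n-1$ with the nodes on its hypotenuse. For $n=2$ it is a path of two edges with a node at each end. This has three groves, so the $4\times4$ grid graph has $2^2\cdot3^2=36$ perfect matchings.

\medskip
We will obtain Theorem \ref{match} from its counterpart for spanning trees. The edges of a rooted tree are always oriented toward the root. Let $\cT^+$ be the set of spanning trees of $G$ with root $v_{2n}$ that contain the oriented edges
\begin{equation}\label{forced}
(v_0,v_1),\ (v_2,v_3),\ \dotsc,\ (v_{2n-2},v_{2n-1}),
\end{equation}
and let $\cT^-$ be the set of those with root $v_0$ that contain $(v_2,v_1),(v_4,v_3),\dotsc,(v_{2n},v_{2n-1})$.

\begin{thm}\label{trees}
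The map $T\mapsto T\cap K$ is a bijection from $\cT^+$ to $\cF$, and also from $\cT^-$ to $\cF$. Pairing the trees that agree outside $B$ is therefore a bijection between $\cT^+$ and $\cT^-$.
\end{thm}

Deleting the leaves $v_0$ and $v_{2n}$ identifies $\cT^+$ and $\cT^-$ with the two sets of spanning trees of $G_0$, rooted at $v_{2n-1}$ and at $v_1$, that appear in \cite[Theorem 2.3]{BC}. Thus each of our three theorems contains the theorem with the same number in \cite{BC}.

\section{The bijection between $\cT^+$ and $\cF$}

Since $B$ runs along the unbounded face, the Jordan curve theorem gives the following familiar fact.\footnote{It is enough that each edge of $B$ border the unbounded face, on either side. Indeed, cut two disjoint paths violating \eqref{cross} at their vertices on $B$. Some piece of the first has exactly one end between $v_b$ and $v_d$, and some piece of the second has exactly one end between the ends of that piece. So we may assume that the two paths meet $B$ only at their ends. With $B$ they then give three internally disjoint paths from $v_b$ to $v_c$, each containing an edge of $B$. One of the three lies inside the cycle formed by the other two, so its edges do not border the unbounded face, a contradiction.}
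\begin{equation}\label{cross}
\text{If $a<b<c<d$, every path in $G$ from $v_a$ to $v_c$ meets every path from $v_b$ to $v_d$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{trees}]
Numbering $B$ backwards interchanges $\cT^+$ and $\cT^-$ and does not change $\cF$, so it suffices to treat $\cT^+$.

Let $F$ be a grove. Orient each tree of $F$ toward its \textit{last} node $v_i$, and add the edge $(v_i,v_{i+1})$. Add also the edges \eqref{forced}, and call the result $F^+$ (see Figure \ref{fig}). Every vertex of $G$ except $v_{2n}$ now has exactly one outgoing edge. If we follow these edges and leave a tree of $F$ at $v_i$, then either $v_{i+1}=v_{2n}$, or we go on to $v_{i+2}$ and so enter a tree with a later last node. Hence from any vertex we reach $v_{2n}$. This shows that $F^+\in\cT^+$, and by construction $F^+\cap K=F$.

Conversely, let $T\in\cT^+$, and let $C$ be a component of the forest $F=T\cap K$. Each vertex of $C$ has one outgoing edge in $T$, and $C$ has one more vertex than it has edges, so exactly one of these outgoing edges is not in $C$. That edge is not in $K$, so it lies on $B$ and starts at a node $v_i$. It must be $(v_i,v_{i+1})$, because $T$ contains $(v_{i-1},v_i)$. In particular, $F$ is a grove. The path in $T$ from $v_{i+1}$ to the root $v_{2n}$ avoids $C$, since the only way out of $C$ leads back to $v_{i+1}$. If $C$ contained a node $v_j$ with $j>i$, this path would miss the path in $C$ from $v_i$ to $v_j$. As $i<i+1<j<2n$, that would contradict \eqref{cross}. So $T$ leaves each component of $F$ at its last node, which means that $T=F^+$.
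\end{proof}

In the same way, the tree $F^-\in\cT^-$ belonging to $F$ leaves each component of $F$ at its \textit{first} node $v_i$, along $(v_i,v_{i-1})$. The bijection between $\cT^+$ and $\cT^-$ is $F^+\leftrightarrow F^-$.

\begin{figure}[ht]
\centering
\newcommand{\basegraph}{%
  \foreach \k in {0,2,4,6}{\coordinate (v\k) at (\k,0);}
  \foreach \k in {1,3,5}{\coordinate (v\k) at (\k,1);}
  \coordinate (a) at (2,2); \coordinate (b) at (4,2); \coordinate (c) at (3,3);
  \coordinate (d) at (4,4); \coordinate (e) at (5,3);
  \draw[gray!60] (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v6);
  \draw[gray!60] (v1)--(d)--(e)--(v3)--(a) (c)--(v5);
  \foreach \p in {a,b,c,d,e}{\fill (\p) circle (2.5pt);}
  \foreach \k in {1,3,5}{\fill (v\k) circle (4.5pt);}
  \foreach \k in {0,2,4,6}{\draw[fill=white] (v\k) circle (3pt);}
  \foreach \k in {0,...,6}{\node[below=3pt] at (v\k) {\scriptsize $v_{\k}$};}}
\begin{tikzpicture}[scale=0.65,>=stealth]
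\begin{scope}
  \basegraph
  \draw[very thick] (v1)--(d) (c)--(v5) (b)--(e);
  \node at (1,3.4) {$F$};
\end{scope}
\begin{scope}[xshift=8cm]
  \basegraph
  \foreach \p/\q in {v0/v1,v1/a,a/c,c/b,b/v5,v5/v6,v2/v3,v3/v4,v4/v5,d/c,e/b}
    {\draw[very thick,->,shorten >=3pt,shorten <=2pt] (\p)--(\q);}
  \node at (1,3.4) {$F^+$};
\end{scope}
\begin{scope}[xshift=16cm]
  \basegraph
  \foreach \p/\q in {v6/v5,v5/b,b/c,c/a,a/v1,v1/v0,v4/v3,v3/v2,v2/v1,d/c,e/b}
    {\draw[very thick,->,shorten >=3pt,shorten <=2pt] (\p)--(\q);}
  \node at (1,3.4) {$F^-$};
\end{scope}
\end{tikzpicture}
\caption{A grove $F$ with two trees, one of which is the single node $v_3$ (left), and the spanning trees $F^+$ (center) and $F^-$ (right).}
\label{fig}
\end{figure}

\section{Proof of Theorem \ref{match}}

It remains to pass from trees to matchings. The bijection that does this is due to Temperley \cite{Tem} for grids; for general plane graphs see \cite[Problem 4.30]{Lov} and \cite{KPW}. We give the standard proof, a version of which is also in \cite{BC}.

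\begin{thm}[\sc Temperley]\label{temp}
Let $G$ be a connected plane graph and $r$ a vertex on its unbounded face. For a perfect matching $\mu$ of $H_G\setminus r$, let $T(\mu)$ consist of the edges of $G$ that $\mu$ pairs with vertices. Then $\mu\mapsto T(\mu)$ is a bijection onto the spanning trees of $G$. When $T(\mu)$ is rooted at $r$, each vertex other than $r$ is paired by $\mu$ with its outgoing edge.
\end{thm}

\begin{proof}
Suppose $T(\mu)$ contains a cycle $Z$, and let $G$ have $p$ vertices, $q$ edges and $s$ faces strictly inside $Z$. Euler's formula for the connected graph formed by $Z$ and its interior gives $p-q+s=1$. None of the $p$ vertices is $r$, and the edges of $Z$ are paired with vertices of $Z$. So $\mu$ pairs the $p$ vertices and the $s$ faces with distinct edges strictly inside $Z$, giving $p+s\leq q$, a contradiction. Thus $T(\mu)$ has no cycle. As it has one edge for each vertex other than $r$, it is a spanning tree.

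Now let $T$ be any spanning tree, rooted at $r$. The edges outside $T$ are dual to a spanning tree $T^*$ of the dual graph, which we root at the unbounded face. To give a perfect matching $\mu$ with $T(\mu)=T$ is to pair off the non-root vertices with incident edges in each of $T$ and $T^*$. Removing non-root leaves one at a time shows that in a rooted tree there is exactly one way to do this: each vertex takes its outgoing edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{match}]
Adding the pairs $\{v_0,m_1\},\{v_2,m_3\},\dotsc,\{v_{2n-2},m_{2n-1}\}$ identifies $\cM(G^+)$ with the set of perfect matchings of $H_G\setminus v_{2n}$ that contain these pairs. By Theorem \ref{temp}, $\mu\mapsto T(\mu)$ maps this set bijectively onto $\cT^+$. Since $F(\mu)=T(\mu)\cap K$, the statement for $G^+$ follows from Theorem \ref{trees}. Numbering $B$ backwards gives the statement for $G^-$.
\end{proof}

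{\it Remark $2$.} The resulting bijection from $\cM(G^+)$ to $\cM(G^-)$ is the map $\phi$ of \cite[Section 3]{BC}. Indeed, $\phi$ switches $\mu$ along disjoint alternating paths ending at the $m_j$'s. Each of these paths visits either only vertices and edges of $G$, or only faces and edges. An edge of $K$ is therefore paired with a vertex after the switch exactly when it was before, so $F(\phi(\mu))=F(\mu)$.

\section{Concluding Remarks}

We have seen that $\M(G^+)$ and $\M(G^-)$ agree because both count groves, and the definition of a grove does not involve the direction of $B$. In \cite[Section 7]{BC} Byun and Ciucu ask for an explanation of this equality by linear algebra. The description by trees supplies one, although in terms of Laplacians rather than the two Pfaffians named in their question.

A tree in $\cT^+$ amounts to a choice of one outgoing arc at each vertex of $K$, with no directed cycle. The available arcs are the edges of $K$ in either direction, an arc from each node to the next, and an arc from the last node to the root. By the directed matrix-tree theorem \cite{Tut}, the number of such choices is $\det(D-A)$, where $D$ is the diagonal matrix of out-degrees and $A$ is the adjacency matrix, both indexed by the non-root vertices. Let $L$ be the Laplacian of $K$. Let $N$ have entry $1$ at $(v_i,v_i)$ for each node $v_i$, entry $-1$ at $(v_i,v_{i+2})$ for each node but the last, and $0$ elsewhere. Then
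\[
|\cT^+|=\det(L+N),\qquad |\cT^-|=\det(L+N^{\mathsf T}).
\]
Since $L$ is symmetric, these two matrices are transposes of each other. So the equality $|\cT^+|=|\cT^-|$ holds even when $G$ is not planar, and in the planar case $\M(\overline G)=2^n\det(L+N)^2$.

\end{document}
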